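\documentclass[10pt]{scrartcl}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ombar}{\overline{\Om}}
\newcommand{\pO}{\partial\Om}
\newcommand{\io}{\int_\Om}
\newcommand{\na}{\nabla}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\title{Uniqueness, limits and sharp rates of equilibration in a degenerate parabolic equation with a nonlocal gradient nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
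\begin{abstract}
\noindent
{\bf Abstract:} We study
\[
 u_t=u\Delta u+u\io|\na u|^2,\qquad u|_{\pO}=0,\qquad u(\cdot,0)=u_0
\]
in a bounded domain $\Om\subset\R^n$ for arbitrary nonnegative $u_0\in W_0^{1,2}(\Om)$ of unit mass. We show that locally positive weak solutions are unique, construct a canonical solution for all such data, and identify its limit as $t\to\infty$. The limit is the normalized torsion function exactly if $\ln u_0$ is locally integrable outside sets of arbitrarily small capacity.\\
In smooth domains we determine the rate of this convergence. Up to an optimal exponential rate given by a weighted eigenvalue, it is the rate at which an obstacle problem with source $\ln u_0$ saturates, and it can be arbitrarily slow. We also characterize the data for which the relative error tends to zero uniformly.\\[0.3cm]
{\bf Math Subject Classification (2020):} 35B40, 35K55, 35K65, 35R35
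\end{abstract}

\section{Introduction}
The equation in
\begin{equation}\label{prob}
 u_t=u\Delta u+u\io|\na u|^2,\qquad u|_{\pO}=0,\qquad u(\cdot,0)=u_0
\end{equation}
describes replicator dynamics on a continuum $\Om$ of strategies (see the appendix of \cite{KLW}). In this model $u$ is a probability density. We ask which equilibrium such a density approaches, and how fast.

The diffusion in \eqref{prob} is the borderline case $\nu=1$ of the family $v_s=v^\nu\Delta v$. For $0<\nu<1$ this is a porous medium equation. Its nontrivial solutions in smooth bounded domains become comparable to $d=\operatorname{dist}(\cdot,\pO)$ in finite time \cite{AP}, and their fine asymptotics are governed by the second eigenvalue of a linearization \cite{JRX}. For $1<\nu<2$, a similar expansion has recently been proved for data that are comparable to $d$ from the start \cite{JTXZ}. Without such a hypothesis the range $\nu\ge1$ behaves differently. Weak solutions need not be unique \cite{DL} or continuous \cite{BDU}, zeros of the data may persist \cite{BU}, and many positive solutions never admit a lower bound $cd$ with $c>0$ \cite{W}.

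For \eqref{prob} itself, let $\Phi\in W_0^{1,2}(\Om)$ solve $-\Delta\Phi=1$, and put
\[
 \mu=\frac1{\io\Phi},\qquad w=\mu\Phi .
\]
In smooth domains, Kavallaris, Lankeit and Winkler \cite{KLW} obtained locally positive weak solutions by a regularization, assuming
\begin{equation}\tag{H}\label{H}
 u_0\in L^\infty(\Om)\cap W_0^{1,2}(\Om),\qquad \tfrac1{u_0}\in L^\infty_{loc}(\Om),\qquad 0\le u_0\le C\Phi .
\end{equation}
Lankeit \cite[Thm.~1]{L} proved that if $\io u_0=1$, these particular solutions converge to $w$ in $W_0^{1,2}(\Om)$. His proof gives no rate, and \cite[Rem.~2]{L} leaves open whether there are other locally positive weak solutions. We know of no later progress on either question in bounded domains; the Cauchy problem is studied in \cite{LW}.

Our first theorem settles uniqueness and removes every hypothesis beyond finiteness of the Dirichlet integral. We write $H=W_0^{1,2}(\Om)$, $\ip\phi\psi=\io\na\phi\cdot\na\psi$, $\|\phi\|^2=\ip\phi\phi$, $H_+=\{\phi\in H:\phi\ge0\}$, and
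\[
 \D(g)=\Big\{\phi\in H_+:\ \io\phi\ln^-g<\infty\Big\}\qquad\mbox{for }g\in H_+ ,
\]
where $\ln^-g=\max\{-\ln g,0\}$ and $0\cdot\infty=0$.

\begin{theorem}\label{thm1}
Let $\Om\subset\R^n$, $n\ge1$, be any bounded domain, and let $u_0\in H_+$ with $\io u_0=1$. The canonical solution $u$ of Definition \ref{def:can} is a global weak solution of \eqref{prob}, has unit mass, and has the following properties.
\begin{itemize}
\item[(i)] Every locally positive weak solution of \eqref{prob} equals $u$. If $\frac1{u_0}\in L^\infty_{loc}(\Om)$, then $u$ is locally positive.
\item[(ii)] As $t\to\infty$, $u(t)$ converges in $H$ to the element $w_*$ of least norm in $\{\phi\in\overline{\D(u_0)}:\io\phi=1\}$.
\item[(iii)] We have $w_*=w$ if and only if
\begin{equation}\tag{Z}\label{Z}
\begin{array}{l}
\mbox{there are open sets $O\subset\Om$ of arbitrarily small capacity such that}\\
\mbox{$\ln u_0\in L^1(K\setminus O)$ for all compact $K\subset\Om$.}
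\end{array}
\end{equation}
\item[(iv)] If $u$ is locally positive, then \eqref{Z} holds. If moreover $\pO$ is smooth, then $u(t)\to w$ uniformly in $\Om$.
\end{itemize}
\end{theorem}

For $n=1$, condition \eqref{Z} simply says that $\ln u_0\in L^1_{loc}(\Om)$.

To describe the rate, let $\pO$ be smooth. Two quantities compete. The first is
\begin{equation}\label{Lambda}
 \Lambda=\inf\Big\{\|\phi\|^2:\ \phi\in H,\ \io\phi=0,\ \io\frac{\phi^2}w=1\Big\},
\end{equation}
the second Dirichlet eigenvalue of $-w\Delta$. The other comes from an obstacle problem. For $\tau\in\R$ let $P(\tau)$ minimize
\begin{equation}\label{obst}
 \frac12\|\phi\|^2+\io\phi\,(f-\tau)\quad\mbox{over }\phi\in H_+,\qquad\mbox{where }f=\ln\frac{\Phi}{u_0}.
\end{equation}
We shall see that $\io P(\sigma(t))=t$ defines a concave function $\sigma$ on $(0,\infty)$. With its right derivative we form
\[
 b(t)=\sigma'(t)-\mu\ge0 .
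\]
One should think of $b(t)$ as measuring the torsional rigidity that $\{P(\sigma(t))>0\}$ lacks in comparison with $\Om$.

\begin{theorem}\label{thm2}
In the situation of Theorem \ref{thm1}, let $\pO$ be smooth and assume \eqref{Z}.
\begin{itemize}
\item[(i)] Let $\omega$ be a positive function such that, for large $t$, $\omega(t)$ is nonincreasing and $e^{\Lambda t}\omega(t)$ is nondecreasing. Then, as $t\to\infty$,
\[
 \|u(t)-w\|=O(\omega(t))\qquad\mbox{if and only if}\qquad\sqrt{b(t)}=O(\omega(t)).
\]
\item[(ii)] Suppose that $b>0$ and that, for some $\gamma\in[0,\Lambda)$, $b(t+h)/b(t)\to e^{-2\gamma h}$ as $t\to\infty$ for all $h>0$. Then
\[
 \lim_{t\to\infty}\frac{\|u(t)-w\|^2}{b(t)}=1 .
\]
\end{itemize}
\end{theorem}

Convergence up to the boundary in relative error can be characterized as well. Let $G$ be the integral operator whose kernel is the Dirichlet Green function of $-\Delta$.

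\begin{theorem}\label{thm3}
In the situation of Theorem \ref{thm1}, let $\pO$ be smooth. The following are equivalent:
\begin{itemize}
\item[(a)] $G(\ln^-u_0)\le C\Phi$ for some $C>0$;
\item[(b)] $b(t)=0$ for all large $t$;
\item[(c)] $u(t_0)\ge c\Phi$ for some $t_0>0$ and $c>0$;
\item[(d)] $\big\|\frac{u(t)}w-1\big\|_{L^\infty(\Om)}\le Ce^{-\Lambda t}$ for some $C>0$ and all $t\ge1$.
\end{itemize}
Moreover, there are data satisfying \eqref{H} and (a) for which $\liminf_{t\to\infty}e^{\Lambda t}\|u(t)-w\|>0$.
\end{theorem}

Thus $\Lambda$ cannot be increased in either theorem. For concrete data, the rate can be computed.

\begin{cor}\label{cor}
Let $\pO$ be smooth, $u_0\in H_+$ and $\io u_0=1$.
\begin{itemize}
\item[(i)] If $u_0\ge\exp(-Cd^{-\alpha})$ with $0<\alpha<1$, then (d) holds.
\item[(ii)] If $\gamma\in(0,\Lambda)$, $\kappa=\frac\mu{2\gamma}$ and $u_0=c\,\Phi^{1+\kappa}\exp(-\kappa|\na\Phi|^2/\Phi)$, then $e^{\gamma t}\|u(t)-w\|$ has a finite positive limit.
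\item[(iii)] If $\exp(-Cd^{-\alpha})\le u_0\le C\exp(-cd^{-\alpha})$ with $\alpha>1$, then $t^{\frac1{2(\alpha-1)}}\|u(t)-w\|$ stays between two positive constants for large $t$.
\item[(iv)] For each positive function $\omega$ with $\omega(t)\to0$, there is $u_0$ satisfying \eqref{H} such that $\|u(t)-w\|\ge\omega(t)$ for large $t$.
\end{itemize}
\end{cor}

\begin{remark}
By Theorem \ref{thm1} (i), all these results apply to the solutions considered in \cite{KLW,L}. If $u_0$ is not locally positive, we make no claim about weak solutions other than the canonical one, which Lemma \ref{lem:stab} identifies as a limit of positive solutions. We do not obtain rates when $\pO$ is rough or $w_*\ne w$.
\end{remark}

Several of our tools are borrowed. The reduction to $v_s=v\Delta v$ is that of \cite{LW}, the monotonicity of $sv(s)$ follows from the scaling argument of B\'enilan and Crandall \cite{BC}, and tests involving $\ln u$ appear in \cite{KLW,L}. We treat the time integral of $v$ as a gradient flow, which is the dual description of mirror descent. From this viewpoint Theorem \ref{thm1} (ii) is in the spirit of Pazy's theorem \cite{Pa}; see \cite{S} for finite-dimensional counterparts. Integration in time is also a classical route to obstacle problems, for example for Hele-Shaw flows \cite{EJ}. The main new ingredients are the pointwise comparison in Lemma \ref{lem:sand} and the stability estimate in Lemma \ref{lem:X}.

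Section \ref{sec:def} introduces the canonical solution, and Section \ref{sec:mon} derives its monotonicity properties. Theorem \ref{thm1} is proved in Section \ref{sec:conv}. Section \ref{sec:min} is devoted to the problem \eqref{obst}, on which the remaining proofs in Sections \ref{sec:rate} and \ref{sec:rel} rest.

\section{Definitions and known results}\label{sec:def}
Inequalities between functions hold almost everywhere, and $c,C$ denote positive constants that may change from line to line. If $g\in H_+$, then $\ln^+g\in L^r(\Om)$ for all $r<\infty$. Hence $\io\phi\ln g\in[-\infty,\infty)$ is defined for $\phi\in H_+$, and it is finite exactly if $\phi\in\D(g)$. The function $\Phi$ is bounded, smooth and positive in $\Om$, and $\ip\Phi\phi=\io\phi$ for $\phi\in H$. Consequently
\begin{equation}\label{pyth}
 \ip w\phi=\mu\quad\mbox{and}\quad\|\phi-w\|^2=\|\phi\|^2-\mu\qquad\mbox{if }\io\phi=1 .
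\end{equation}

\begin{defn}\label{def:weak}
A \emph{weak solution} of \eqref{prob} is a nonnegative function $u\in L^2_{loc}([0,\infty);H)\cap L^\infty_{loc}(\Ombar\times(0,\infty))$ with $u_t\in L^2_{loc}([0,\infty);L^1(\Om))$ and $u(0)=u_0$ such that, for a.e.\ $t>0$,
\begin{equation}\label{weak}
 \io u_t\psi+\ip u{u\psi}=\|u\|^2\io u\psi\qquad\mbox{for all }\psi\in C_0^\infty(\Om).
\end{equation}
It is \emph{locally positive} if $\frac1u\in L^\infty_{loc}(\Om\times(0,\infty))$.
\end{defn}

In \cite{KLW,L} it is required in addition that $u\in L^\infty_{loc}(\Ombar\times[0,\infty))$ and $u_t\in L^2_{loc}(\Ombar\times[0,\infty))$. Our class is larger, so as to admit unbounded data. For bounded $u_0$ the canonical solution will have these additional properties.

We use the following classical result \cite[Thm.~3.1, Cor.~4.4]{B}.

\begin{theorem}\label{brezis}
Let $\Psi\colon H\to(-\infty,\infty]$ be convex and lower semicontinuous with $\partial\Psi(0)\ne\emptyset$. There is exactly one locally absolutely continuous $W\colon[0,\infty)\to H$ with $W(0)=0$ and $-W'\in\partial\Psi(W)$ a.e. It is Lipschitz continuous. Its right derivative exists and satisfies the inclusion everywhere, is right-continuous, and has nonincreasing norm. If $h=s/j$, $W_0=0$ and $-\frac1h(W_{k+1}-W_k)\in\partial\Psi(W_{k+1})$, then $W_j\to W(s)$ as $j\to\infty$.
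\end{theorem}

For $g\in H_+$ let
\[
 F_g(\phi)=\io\Big(\phi\ln\frac\phi g-\phi+g\Big)\quad\mbox{if }\phi\in\D(g),\qquad F_g(\phi)=\infty\quad\mbox{for all other }\phi\in H.
\]
This functional is nonnegative, lower semicontinuous by Fatou's lemma, strictly convex on $\D(g)$, and zero at $g$. Put $\Psi(Z)=\sup_\phi\,(-\ip Z\phi-F_g(\phi))$. By convex duality, $-v\in\partial\Psi(Z)$ if and only if $v$ minimizes $F_g+\ip Z\cdot$. In particular $\partial\Psi(0)=\{-g\}$, and Theorem \ref{brezis} applies.

\begin{defn}\label{def:can}
The \emph{flow of $g\in H_+$} is the right derivative $v$ of the function $W$ so obtained. Thus $v(0)=g$, $\|v(s)\|\le\|g\|$, and for all $s\ge0$
\[
 v(s)\mbox{ minimizes }F_g+\ip{W(s)}\cdot,\qquad W(s)=\int_0^sv .
\]
We write $V(s)=sv(s)$. For $g=u_0$, the \emph{canonical solution} of \eqref{prob} is
\begin{equation}\label{change}
 u(t)=\frac{v(s)}{m(s)},\qquad\mbox{where}\quad m(s)=\io v(s),\quad t=\int_0^sm=\io W(s).
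\end{equation}
\end{defn}

Lemma \ref{lem:weak} will show that \eqref{change} defines $u(t)$ for all $t\ge0$. Formally, minimality means $\ln v=\ln g+\Delta W$, that is, $v_s=v\Delta v$. The precise statement is as follows.

\begin{lemma}\label{lem:EL}
Let $g,v\in H_+$ and $Z\in H$. If $v$ minimizes $F_g+\ip Z\cdot$, then
\begin{equation}\label{EL}
 \io\phi\ln v+\ip Z\phi\ge\io\phi\ln g\qquad\mbox{for all }\phi\in H_+ .
\end{equation}
If $\phi\le Cv$, both sides are finite and equal. Conversely, if equality holds for all $\phi\in H_+$, then $F_g+\ip Z\cdot=F_v+\mathrm{const}$, so that $v$ is the minimizer.
\end{lemma}
\begin{proof}
We may assume $\phi\in\D(g)$ and compare $v$ with $v+\eps\phi$. By convexity, the difference quotients of the integrand of $F_g$ decrease to $\phi\ln\frac vg$ as $\eps\searrow0$. Monotone convergence gives \eqref{EL}. If $\phi\le Cv$, then $\phi\in\D(g)$ and small negative $\eps$ are admissible too, which gives the opposite inequality. The converse follows from the definition of $F_g$.
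\end{proof}

\section{Monotonicity of $s\mapsto sv(s)$ and of $t\mapsto\|u(t)\|$}\label{sec:mon}

\begin{lemma}\label{lem:comp}
Let $v,\tilde v$ be the flows of $g,\tilde g\in H_+$. If $g\le\tilde g$, then $v(s)\le\tilde v(s)$ for all $s$. If $g$ is bounded, then $v\le\|g\|_{L^\infty}$.
\end{lemma}
\begin{proof}
In the scheme of Theorem \ref{brezis} put $v_0=g$ and $v_{k+1}=\frac1h(W_{k+1}-W_k)$. We claim that
\begin{equation}\label{step}
 \io\phi\ln v_{k+1}+h\ip{v_{k+1}}\phi=\io\phi\ln v_k\qquad\mbox{for all }\phi\in H_+ .
\end{equation}
If this holds for all earlier indices, then $F_g+\ip{W_k}\cdot=F_{v_k}+\mathrm{const}$ by Lemma \ref{lem:EL}. So $v_{k+1}$ minimizes $F_{v_k}+\ip{hv_{k+1}}\cdot$. The same lemma gives ``$\ge$'' in \eqref{step}, and equality for the test functions $\phi_j=\min\{\phi,jv_{k+1}\}$. To prove ``$\le$'' we may assume that the left side is finite. Then $v_{k+1}>0$ a.e.\ on $\{\phi>0\}$, so $\phi_j\nearrow\phi$. Since $\na v_{k+1}=0$ a.e.\ on $\{v_{k+1}=0\}$,
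\[
 \ip{v_{k+1}}{\phi_j}\ge\int_{\{\phi<jv_{k+1}\}}\na v_{k+1}\cdot\na\phi\to\ip{v_{k+1}}\phi .
\]
Letting $j\to\infty$ proves \eqref{step}.

Suppose $v_k\le\tilde v_k$, and test both versions of \eqref{step} with $\phi=(v_{k+1}-\tilde v_{k+1})^+$. All terms are finite, and subtraction gives $\io\phi\ln(v_{k+1}/\tilde v_{k+1})+h\|\phi\|^2\le0$. Hence $\phi=0$. By induction and passage to the limit, $\tilde W-W$ is nondecreasing in $s$, so $v\le\tilde v$. The bound follows in the same way with $\phi=(v_{k+1}-\|g\|_{L^\infty})^+$.
\end{proof}

\begin{lemma}\label{lem:mon}
Let $v$ be the flow of $g\in H_+$.
\begin{itemize}
\item[(i)] $V$ is nondecreasing in $s$.
\item[(ii)] If $0<s<s'$ and $\phi\in H$ satisfies $|\phi|\le Cv(s)$, then
\begin{equation}\label{incr}
 \io\phi\ln\frac{v(s')}{v(s)}=-\ip{W(s')-W(s)}\phi .
\end{equation}
\item[(iii)] $V\le\Phi$ and $\|V\|^2\le\io V$.
\item[(iv)] Let $B$ be $\Om$ or a ball with $\overline B\subset\Om$, and let $\Phi_B\in W_0^{1,2}(B)$ solve $-\Delta\Phi_B=1$ in $B$. For $s_0>0$, the flow of $\Phi_B/s_0$ is $\Phi_B/(s+s_0)$.
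\end{itemize}
\end{lemma}
\begin{proof}
Since $F_{\lambda g}(\lambda\phi)=\lambda F_g(\phi)$, the flow of $\lambda g$ is $\lambda v(\lambda s)$. For $\lambda\ge1$, Lemma \ref{lem:comp} gives $\lambda v(\lambda s)\ge v(s)$, which is (i). Thus $|\phi|\le Cv(s')$ in (ii), and \eqref{incr} follows from Lemma \ref{lem:EL} applied to $\phi^\pm$.

For $0\le\phi\le Cv(s)$, (i) and (ii) give $\ip{W(s')-W(s)}\phi\le\ln\frac{s'}s\io\phi$. Letting $s'\searrow s$ we find $\ip V\phi\le\io\phi$. The choices $\phi=(V-\Phi)^+$ and $\phi=V$ yield (iii).

For (iv) we check equality in \eqref{EL} with $Z=\Phi_B\ln(1+s/s_0)$. If $\phi$ vanishes a.e.\ in $\Om\setminus B$, then $\phi\in W_0^{1,2}(B)$ and $\ip{\Phi_B}\phi=\io\phi$, as required. Otherwise both sides are $-\infty$.
\end{proof}

\begin{lemma}\label{lem:weak}
The canonical solution is a weak solution of \eqref{prob} on $[0,\infty)$. If $u_0$ is bounded, then $u\in L^\infty_{loc}(\Ombar\times[0,\infty))$ and $u_t\in L^2_{loc}(\Ombar\times[0,\infty))$. In terms of the time $t$,
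\begin{equation}\label{deriv}
 \frac{dW}{dt}=u,\qquad\frac{d}{dt}\ln m=-\|u\|^2 .
\end{equation}
\end{lemma}
\begin{proof}
By right-continuity and Lemma \ref{lem:mon} (i), $sm(s)$ is positive and nondecreasing for $s>0$. So $m>0$, and $t\to\infty$ as $s\to\infty$.

Apply Lemma \ref{lem:EL} at the times $s$ and $s+h$, each with the test functions $v(s)$ and $v(s+h)$. This gives
\begin{align*}
 4\io\big(\sqrt{v(s+h)}-\sqrt{v(s)}\big)^2&\le\io\big(v(s+h)-v(s)\big)\ln\frac{v(s+h)}{v(s)}\\
 &\le\ip{W(s+h)-W(s)}{v(s)-v(s+h)}=-\frac12\frac d{ds}\|W(s+h)-W(s)\|^2
\end{align*}
for a.e.\ $s$. Therefore
\begin{equation}\label{sqrt}
 \int_0^\infty\!\!\io\big(\sqrt{v(s+h)}-\sqrt{v(s)}\big)^2\le\frac{h^2}8\|u_0\|^2 ,
\end{equation}
and $(\sqrt v)_s\in L^2(\Om\times(0,\infty))$. Hence $v_s\in L^2((0,\infty);L^1(\Om))$, and $v_s\in L^2(\Om\times(0,\infty))$ if $u_0$ is bounded.

Let $\psi\in C_0^\infty(\Om)$ or $\psi\equiv1$, and let $s\ge h$. We use \eqref{incr} with $\phi=\psi v(s)$. Since $v(s+h)\ge\frac12v(s)$, and $|\ln r-r+1|\le C(\sqrt r-1)^2$ for $r\ge\frac12$,
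\[
 \Big|\io\psi\big(v(s+h)-v(s)\big)+\ip{W(s+h)-W(s)}{\psi v(s)}\Big|\le C\io\big(\sqrt{v(s+h)}-\sqrt{v(s)}\big)^2 .
\]
We divide by $h$, integrate over an arbitrary compact interval in $(0,\infty)$, and let $h\to0$ using \eqref{sqrt}. The result is $\io v_s\psi=-\ip v{v\psi}$ for a.e.\ $s$. In particular $m'=-\|v\|^2$, which gives \eqref{deriv}. Now $u_t=m^{-2}v_s+\|u\|^2u$, and \eqref{weak} follows. The required bounds on $u$ come from $v\le\Phi/s$ and Lemma \ref{lem:comp}.
\end{proof}

\begin{lemma}\label{lem:avg}
The function $t\mapsto\|u(t)\|$ is nonincreasing, and for $0<h\le t$
\[
 \|u(t)-w\|\le\Big\|\frac1h\int_{t-h}^t(u-w)\Big\|\le\|u(t-h)-w\| .
\]
\end{lemma}
\begin{proof}
If $\io\phi=1$, then $F_{u_0}(m\phi)=mF_{u_0}(\phi)+m\ln m-m+1$. Hence $u(t)$ minimizes $F_{u_0}+\ip W\cdot$ among functions of unit mass. As a function of $t$, $W$ is therefore the curve that Theorem \ref{brezis} associates with this restricted functional. This proves the monotonicity and, by \eqref{pyth}, the second inequality.

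For $0<t'<t$, Jensen's inequality gives $\io u(t')\ln\frac{u(t)}{u(t')}\le0$. With \eqref{incr} and \eqref{deriv} this yields
\[
 (t-t')\|u(t)\|^2\le\int_{t'}^t\|u\|^2\le\Big\langle\int_{t'}^tu,\,u(t')\Big\rangle=-\frac12\frac d{dt'}\Big\|\int_{t'}^tu\Big\|^2 .
\]
Integration over $t'\in(t-h,t)$ gives $h\|u(t)\|\le\|\int_{t-h}^tu\|$, and \eqref{pyth} completes the proof.
\end{proof}

\begin{lemma}\label{lem:stab}
Let $v_\eps$ be the flow of $g_\eps=g+\eps\Phi$. Then $v_\eps(s)\searrow v(s)$ as $\eps\searrow0$ for every $s$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:comp} and $\|v_\eps\|\le\|g_\eps\|$, the functions $v_\eps(s)$ decrease, and converge weakly in $H$, to some $\bar v(s)\ge v(s)$. Let $\bar W=\int_0^s\bar v$. We compare $v_\eps(s)$ with $v(s)$ in its minimization problem, use $F_{g_\eps}\le F_g+\eps/\mu$, and integrate over $(0,S)$. By Fatou's lemma and weak lower semicontinuity,
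\[
 \int_0^SF_g(\bar v)+\frac12\|\bar W(S)\|^2\le\int_0^SF_g(v)+\int_0^S\ip{\bar W}v<\infty .
\]
By minimality of $v(s)$, the same inequality holds with $(v,W)$ and $(\bar v,\bar W)$ interchanged. Adding the two gives $\|\bar W(S)-W(S)\|^2\le0$. So $\bar v=v$ for a.e.\ $s$. This extends to all $s$, because $s\bar v(s)$ is nondecreasing and $v$ is right-continuous.
\end{proof}

\section{Uniqueness and convergence. Proof of Theorem \ref{thm1}}\label{sec:conv}
\subsection{Uniqueness}
The delicate point is that Definition \ref{def:weak} provides no lower bound for $u$ near $t=0$.

\begin{lemma}\label{lem:uniq}
Let $u$ be a locally positive weak solution of \eqref{prob}, with $u_0\in H_+$ and $\io u_0=1$. Then $u$ is the canonical solution, and $\ln u_0\in L^1_{loc}(\Om)$.
\end{lemma}
\begin{proof}
By approximation, \eqref{weak} holds for all $\psi\in H\cap L^\infty(\Om)$. Taking $\psi=\frac u{u+\eps}$ and letting $\eps\to0$ gives $\frac d{dt}\io u=\|u\|^2(\io u-1)$, so $\io u\equiv1$. Put
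\[
 m=\exp\Big(-\int_0^t\|u\|^2\Big),\qquad s=\int_0^t\frac1m,\qquad v(s)=mu(t).
\]
Then \eqref{change} holds, and it remains to show that $v$ is the flow of $u_0$.

For $\phi\in C_0^\infty(\Om)$, the choice $\psi=\phi/u$ gives
\begin{equation}\label{logid}
 \io\phi\ln v(s)+\Big\langle\int_{s_0}^sv,\phi\Big\rangle=\io\phi\ln v(s_0),\qquad0<s_0<s .
\end{equation}
By mollification this holds for bounded, compactly supported $\phi\in H_+$. For general $\phi\in H_+$ we apply it to $\min\{\chi_j,\phi\}$, where $0\le\chi_j\in C_0^\infty(\Om)$ and $\chi_j\to\phi$ in $H$ and a.e. The terms with $\ln^+v$ converge by dominated convergence. Those with $\ln^-v$ converge by Fatou's lemma, since $\min\{\chi_j,\phi\}\le\phi$. Thus \eqref{logid} holds in $[-\infty,\infty)$ for all $\phi\in H_+$.

By Lemma \ref{lem:EL} and the uniqueness in Theorem \ref{brezis}, $v(s_0+\cdot)$ is the flow of $v(s_0)$ whenever $v(s_0)\in H$, hence for a.e.\ $s_0>0$. So $(s-s_0)v(s)$ is nondecreasing for $s>s_0$. Letting $s_0\to0$, we see that $sv(s)$ is nondecreasing. In particular
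\begin{equation}\label{bc}
 u(x,t)\ge c\,\frac{t'}t\,u(x,t')\qquad\mbox{for }0<t'\le t\le1 .
\end{equation}
Here we use the representative of $u$ that is absolutely continuous in $t$ for a.e.\ $x$.

The function $A(x)=1+\int_0^1r^{-1/4}|u_t(x,r)|\,dr$ belongs to $L^1(\Om)$, and $|u(x,t)-u_0(x)|\le t^{1/4}A(x)$ for $t\le1$. Where $u_0(x)>0$, we take $t'=\min\{t,(u_0/2A)^4\}$ in \eqref{bc} and obtain
\[
 \frac c2\,u_0\min\Big\{1,\Big(\frac{u_0}{2A}\Big)^4\Big\}\le u(\cdot,t)\le u_0+A\qquad\mbox{for }t\le1 .
\]
Thus $|\ln v(s_0)|\le C(1+|\ln u_0|+\ln A)$ for small $s_0$, and $\ln A\in L^2(\Om)$. By dominated convergence, $\io\phi\ln v(s_0)\to\io\phi\ln u_0$ as $s_0\to0$ for $\phi\in\D(u_0)$. For the other $\phi\in H_+$ the same holds, with limit $-\infty$, by Fatou's lemma and $v(s_0)\le u_0+A$.

Hence \eqref{logid} is valid for $s_0=0$. As before, it follows that $v$ is the flow of $u_0$. For $0\le\phi\in C_0^\infty(\Om)$ the left side of \eqref{logid} is finite, so $\ln u_0\in L^1_{loc}(\Om)$.
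\end{proof}

\subsection{Convergence of $V$}
\begin{lemma}\label{lem:V}
As $s\to\infty$, $V(s)$ converges in $H$ to a function $V_\infty\ne0$, and $V_\infty/\io V_\infty=w_*$. If $w_*=w$, then $V_\infty=\Phi$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:mon}, $V(s)$ increases to some $V_\infty\le\Phi$ and is bounded in $H$. So $V(s)\wto V_\infty$ and $W(s)/\ln s\wto V_\infty$. Since $\D(u_0)$ is a convex cone containing all $V(s)$, we have $V_\infty\in\overline{\D(u_0)}$. For $\phi\in\D(u_0)$, \eqref{EL} and $v\le\Phi/s$ give
\[
 \ip{W(s)}\phi\ge\io\phi\ln u_0+\big(\ln s-\ln\|\Phi\|_{L^\infty}\big)\io\phi .
\]
Therefore
\begin{equation}\label{VI}
 \ip{V_\infty}\phi\ge\io\phi\qquad\mbox{for all }\phi\in\overline{\D(u_0)} .
\end{equation}
In particular $\limsup\|V(s)\|^2\le\io V_\infty\le\|V_\infty\|^2$. So the convergence is strong, and $\|V_\infty\|^2=\io V_\infty$. With $\hat w=V_\infty/\io V_\infty$, \eqref{VI} says that $\ip{\hat w}\phi\ge\|\hat w\|^2$ for all $\phi\in\overline{\D(u_0)}$ of unit mass. This characterizes $w_*$. If $\hat w=w$, then $\io V_\infty=\|w\|^{-2}=1/\mu$, so $V_\infty=\Phi$.
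\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
\begin{proof}[Proof of Theorem \ref{thm1}]
Existence is Lemma \ref{lem:weak}, and uniqueness is Lemma \ref{lem:uniq}. If $u_0\ge c$ on a ball $B$ with $\overline B\subset\Om$, then $v\ge\Phi_B/(s+s_0)$ for some $s_0$ by Lemmas \ref{lem:comp} and \ref{lem:mon} (iv). This completes (i). Part (ii) is Lemma \ref{lem:V}, since $u=V/\io V$.

By \eqref{pyth}, $w_*=w$ if and only if $\Phi\in\overline{\D(u_0)}$. Assume \eqref{Z}. For the sets $O$ there, choose $\chi\in H$ with $0\le\chi\le1$, $\chi=1$ a.e.\ on $O$, and $\|\chi\|$ arbitrarily small. If $0\le\phi\in C_0^\infty(\Om)$, then $\phi(1-\chi)$ belongs to $\D(u_0)$ and is close to $\phi$ in $H$. Hence $\overline{\D(u_0)}=H_+$. Conversely, let $\phi_j\in\D(u_0)$ tend to $\Phi$ in $H$. Along a subsequence, the quasi-continuous representatives converge uniformly outside open sets $O$ of arbitrarily small capacity \cite[Sec.~3.3]{HP}. For compact $K\subset\Om$, some $\phi_j$ is then bounded below by a positive constant on $K\setminus O$. Thus $\ln u_0\in L^1(K\setminus O)$, which proves (iii).

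If $u$ is locally positive, then \eqref{Z} holds by Lemma \ref{lem:uniq}. With $\tau=\ln s$, the function $z=\ln V$ is a weak solution of $z_\tau=\operatorname{div}(V\na z)+1$. On compact subsets of $\Om$, $V$ is bounded above and below uniformly in $\tau\ge0$. The interior H\"older estimate of De Giorgi, Nash and Moser therefore makes the convergence $V\to\Phi$ locally uniform. As $0\le V\le\Phi$, it is uniform if $\pO$ is smooth.
\end{proof}

The same H\"older estimate, followed by Schauder estimates, shows that $v$ is a smooth solution of $v_s=v\Delta v$ in $\Om\times(s_0,\infty)$ whenever $v(s_0)$ is locally bounded away from zero.

\section{A minimization problem}\label{sec:min}
From now on $\pO$ is smooth. Then $c\,d\le\Phi\le Cd$, the function $\Phi+|\na\Phi|^2$ is bounded above and away from zero, and $\ln\Phi\in L^r(\Om)$ for all $r<\infty$. Hardy's inequality reads $\|\phi/w\|_{L^2}\le C\|\phi\|$ for $\phi\in H$.

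We first consider \eqref{obst} for any measurable $f\colon\Om\to(-\infty,\infty]$ with $f^-\in L^2(\Om)$. The functional is strictly convex, coercive and lower semicontinuous, so $P(\tau)$ exists and is unique. It is characterized by
\begin{equation}\label{PVI}
 \ip{P(\tau)}\phi\ge\io\phi\,(\tau-f)\qquad\mbox{for all }\phi\in H_+,\mbox{ with equality if }\phi\le CP(\tau).
\end{equation}
We call $S\in H_+$ a \emph{supersolution} if it satisfies the inequality in \eqref{PVI}. Testing with $(P(\tau)-S)^+$ shows that then $P(\tau)\le S$. Let
\[
 \K_\tau=\{\phi\in H_+:\ \mbox{for each }\tau'>\tau\mbox{ there is }C>0\mbox{ with }\phi\le CP(\tau')\}.
\]

\begin{lemma}\label{lem:P}
The map $\tau\mapsto P(\tau)$ is pointwise nondecreasing and convex, and Lipschitz continuous into $H$. Its right derivative $p(\tau)$ belongs to $\K_\tau$ and satisfies $p(\tau)\le\Phi$. For $\phi\in\K_\tau$, equality holds in \eqref{PVI} and $\ip{p(\tau)}\phi=\io\phi$. Moreover,
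\begin{equation}\label{beta}
 \beta(\tau):=\io(\Phi-p(\tau))=\min_{\phi\in\K_\tau}\|\Phi-\phi\|^2 .
\end{equation}
If $f$ is increased, $\beta(\tau)$ does not decrease.
\end{lemma}
\begin{proof}
For $\tau'<\tau$, $P(\tau)$ is a supersolution at $\tau'$, and $P(\tau')+(\tau-\tau')\Phi$ is a supersolution at $\tau$. Convex combinations of minimizers are supersolutions at the corresponding convex combination of parameters. This gives monotonicity, convexity and $0\le p\le\Phi$. By \eqref{PVI},
\[
 \|P(\tau)-P(\tau')\|^2\le(\tau-\tau')\io\big(P(\tau)-P(\tau')\big)\le(\tau-\tau')^2/\mu .
\]
So the right difference quotients converge to $p(\tau)$ a.e.\ and weakly in $H$. By convexity, $(\tau'-\tau)p(\tau)\le P(\tau')$ for $\tau'>\tau$, so $p(\tau)\in\K_\tau$.

If $\phi\in\K_\tau$, equality holds in \eqref{PVI} at every $\tau'>\tau$, and by continuity at $\tau$. Differentiation gives $\ip{p(\tau)}\phi=\io\phi$. Thus $\Phi-p(\tau)$ is orthogonal to $\K_\tau$, which proves \eqref{beta}. Finally, increasing $f$ decreases $P$ by the supersolution property, and hence shrinks $\K_\tau$.
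\end{proof}

Now let $f=\ln(\Phi/u_0)$. The function $M(\tau)=\io P(\tau)$ is convex and nondecreasing. It tends to $0$ as $\tau\to-\infty$, because $\|P(\tau)\|\le C\|(\tau-f)^+\|_{L^2}$. It is positive for large $\tau$, as \eqref{PVI} with $\phi=u_0$ shows. Hence it has a concave inverse $\sigma$ on $(0,\infty)$. Put $Q(t)=P(\sigma(t))$ and let $q$ be the right derivative of $Q$. Then, with $p$ and $\beta$ evaluated at $\sigma(t)$,
\begin{equation}\label{bbeta}
 \sigma'(t)=\frac1{\io p},\qquad q(t)=\frac p{\io p},\qquad b(t)=\frac{\mu\beta}{\io p}.
\end{equation}
In particular, $b$ is nonincreasing and is comparable to $\beta(\sigma(t))$ for $t\ge1$.

\begin{lemma}\label{lem:q}
For $t,h>0$ we have $\|q(t)-w\|^2=b(t)$, $\io|q(t)-w|\le\frac2\mu b(t)$, and
\[
 b(t+h)\le\Big\|\frac1h\int_t^{t+h}(q-w)\Big\|^2\le b(t).
\]
\end{lemma}
\begin{proof}
For $t'\le t$, Lemma \ref{lem:P} gives $\ip{q(t)}{q(t')}=\sigma'(t)$. By \eqref{pyth}, $\ip{q(t)-w}{q(t')-w}=b(t)$. This proves the first and the last claim. The second holds because $q-w=(q-\mu p)-\mu(\Phi-p)$ is the difference of two nonnegative functions, each with integral $\mu\beta\le b/\mu$.
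\end{proof}

The next lemma links \eqref{obst} to the evolution. It is essential that the error term is small where $V$ is small.

\begin{lemma}\label{lem:sand}
For all $s>0$,
\[
 P(\ln s)\le W(s)\le P(\ln s)+2\sqrt{\Phi V(s)}\le P(\ln s)+2\Phi .
\]
\end{lemma}
\begin{proof}
By \eqref{EL} and $v\le\Phi/s$, $W(s)$ is a supersolution at $\tau=\ln s$. This gives the first inequality, and the last is clear.

For the middle one, we first replace $u_0$ by $g=u_0+\eps\Phi$ (unit mass plays no role here). Fix $s_1>0$ and let $P_1=P(\ln s_1)$. Now $f\in L^r(\Om)$ for all $r<\infty$, so $P_1\in W^{2,r}(\Om)\subset C(\Ombar)$ for $r>n$ \cite[Ch.~IV]{KS}. Since $v\ge\Phi/(s+1/\eps)$, the flow is smooth for $s>0$, and Lemma \ref{lem:EL} gives $-\Delta W=\ln(g/v)$. The right side is bounded in $L^r(\Om)$ for $s\le s_1$, so $W\in C(\Ombar\times[0,s_1])$. Together with \eqref{PVI},
\[
 -\Delta(W-P_1)\le\ln\frac gv+f-\ln s_1\le\ell:=\ln\frac\Phi V\qquad\mbox{for }0<s\le s_1 .
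\]
Let $\Theta=2\sqrt{\Phi V}$. The function $Y=W-P_1-\Theta$ is continuous on $\Ombar\times(0,s_1]$ and vanishes on $\pO$, and $Y\le W\to0$ uniformly as $s\to0$. If $Y$ is positive somewhere, it therefore has a positive maximum in $\Om\times(0,s_1]$. At that point $\Theta_s\le W_s=v$. Also $-\Delta\Theta\le\ell$ there, for otherwise $Y$ would be strictly subharmonic nearby. With $\mathcal L=\frac1v\partial_s-\Delta$, we conclude that $\mathcal L\Theta\le1+\ell$ at this point.

On the other hand, $\mathcal L\Phi=1$ and $\mathcal LV=1$. Since the geometric mean is concave,
\[
 \mathcal L\Theta\ge\sqrt{V/\Phi}+\sqrt{\Phi/V}=2\cosh\frac\ell2>1+\ell ,
\]
where the last step uses $2+\frac{\ell^2}4=1+\ell+(1-\frac\ell2)^2$. This contradiction shows $Y\le0$.

Marking the objects that belong to $u_0+\eps\Phi$ by an index $\eps$, we have proved $W\le W_\eps\le P_\eps+2\sqrt{\Phi V_\eps}$. By Lemma \ref{lem:stab}, $V_\eps\searrow V$. As $\eps\searrow0$, the functionals in \eqref{obst} increase to the one for $u_0$ and are uniformly coercive. By lower semicontinuity, every weak limit point of $P_\eps$ minimizes the limit functional, so $P_\eps\wto P$. The claim follows.
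\end{proof}

\section{Rate of convergence. Proof of Theorem \ref{thm2}}\label{sec:rate}
In this section we assume \eqref{Z}, so that $V\to\Phi$. The times $t$ and $s$ are related by \eqref{change}, and $\tau=\ln s$. We set
\[
 \E(t)=\|u(t)-w\|^2,\qquad X(t)=W(s)-Q(t),\qquad D(t)=\|X(t)\|^2 .
\]
Then $\io X=0$ and $X'=u-q$. Integrating the inequalities of Lemma \ref{lem:sand} gives
\begin{equation}\label{times}
 M(\tau)\le t\le M(\tau)+2/\mu .
\end{equation}
Since $t/\tau=\io W/\ln s\to1/\mu$, convexity of $M$ shows that $\io p\to1/\mu$. Thus $b(t)\to0$ and $\sigma(t)/t\to\mu$. By \eqref{times}, also $0\le\sigma(t)-\tau\le C$ for large $t$, and so $P(\tau)\le Q(t)\le P(\tau)+C\Phi$. With Lemma \ref{lem:sand} and $u=V/\io V$ we obtain, for large $t$,
\begin{equation}\label{point}
 -Cw\le X\le C\sqrt{uw},\qquad0\le u\le Cw,\qquad0\le q\le Cw .
\end{equation}

\subsection{A lower bound}
\begin{lemma}\label{lem:low}
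For large $t$, $b(t+8/\mu)\le C\,\E(t)$.
\end{lemma}
\begin{proof}
Monotonicity of $V$ and Lemma \ref{lem:sand} give $8V(s)\le W(e^8s)\le P(\tau+8)+2\Phi$. For large $t$ we have $u\le2\mu V$. Hence $\phi=(2u/\mu-\Phi)^+$ satisfies $\phi\le\frac12P(\tau+8)$ and belongs to $\K_{\tau+8}$. Now $\Phi-\phi$ equals $\Phi$ on $\{u\le w/2\}$ and $2(w-u)/\mu$ elsewhere. By \eqref{beta} and Hardy's inequality,
\[
 \beta(\tau+8)\le C\,|\{u\le w/2\}|+C\E\le C\io\frac{(w-u)^2}{w^2}+C\E\le C\E .
\]
Since $\sigma'\ge\mu$, we have $\sigma(t+8/\mu)\ge\tau+8$, and \eqref{bbeta} gives the claim.
\end{proof}

\subsection{Stability of the approximation}
Put $\theta=\frac1{n+3}$ and
\[
 R(t)=\Big(e^{-2\Lambda t}+\int_1^te^{-2\Lambda(t-r)}b(r)^{1+\theta}\,dr\Big)^{1/2}.
\]

\begin{lemma}\label{lem:X}
There is $C>0$ such that for all large $t$ and all $h\in(0,1]$,
\[
 \sqrt{b(t+h)}-\frac ChR(t)\le\|u(t)-w\|\le\sqrt{b(t-h)}+\frac ChR(t).
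\]
\end{lemma}
\begin{proof}
Since $X'=u-q$, Lemmas \ref{lem:avg} and \ref{lem:q} give
\begin{equation}\label{two}
 \sqrt{b(t+h)}-\frac{\|X(t+h)-X(t)\|}h\le\sqrt{\E(t)}\le\sqrt{b(t-h)}+\frac{\|X(t)-X(t-h)\|}h .
\end{equation}
As $b$ is nonincreasing, $R(t\pm h)\le CR(t)$ for $t\ge2$. So it suffices to prove $D\le CR^2$ for large $t$.

{\bf Two variational inequalities:} Let $z=\ln(w/u)$. Then $\ln(u_0/v)=z-f-\ln(\mu m)$. In \eqref{EL} with $Z=W(s)$, equality holds for $\phi=v(s')$ whenever $0<s'\le s$, by Lemma \ref{lem:mon} (i). We integrate over $s'$, noting that
\[
 \io v(s')\ln u_0=\io v(s')\ln v(s')+\ip{W(s')}{v(s')}
\]
is bounded for $s'\in(0,s)$. It follows that $W\in\D(u_0)$ and that equality holds for $\phi=W$ too. In \eqref{PVI} at $\sigma(t)$, equality holds for $\phi=q$ and $\phi=Q$, which also lie in $\D(u_0)$. Subtracting \eqref{PVI} from \eqref{EL}, we find that
\[
 \ip X\phi-\io\phi\,\big(z-\ln(\mu m)-\sigma\big)
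\]
is nonpositive for $\phi\in\{u,W\}$ and nonnegative for $\phi\in\{q,Q\}$. Since $\io u=\io q$ and $\io W=\io Q$, the constants cancel:
\begin{equation}\label{var}
 \frac12D'\le\io(u-q)z,\qquad D\le\io Xz .
\end{equation}

{\bf Expansion:} Write $u=w(1-y)$, $q=w(1-\eta)$ and $X=w\xi$. By \eqref{point}, the functions $y,\eta,\xi$ are bounded, $y,\eta\le1$, and $\xi^+\le C\sqrt{1-y}$. As $z=-\ln(1-y)$, we get $\xi z\le C|y|$. Hence $D\le C\io|u-w|\to0$.

We have $(1-y)z\le y-\frac{y^2}2+C|y|^3$ and $z\ge y+\frac{y^2}2+\frac{y^3}3$. Therefore
\[
 (\eta-y)z=(1-y)z-(1-\eta)z\le-y^2+\eta y+C\big(|\eta|y^2+|y|^3\big).
\]
Furthermore, $z\ge y$ and $(1-y)^{1/4}(z-y)\le Cy^2$, so
\[
 \xi z\le\xi y+\xi^+(z-y)\le\xi y+C|\xi|^{1/2}y^2 .
\]
We insert these bounds into \eqref{var}, using $\Lambda D\le2\Lambda\io Xz-\Lambda D$:
\begin{equation}\label{main}
 \frac12D'+\Lambda D\le\Big[\io w\big(2\Lambda\xi y-y^2\big)-\Lambda D\Big]+\io w\eta y+C\io w\big(|\xi|+|y|+|\eta|\big)^{5/2}.
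\end{equation}
The bracket is at most $\Lambda^2\io X^2/w-\Lambda D$. This is nonpositive by \eqref{Lambda}, because $\io X=0$.

Nash's inequality $\|\phi\|_{L^2}\le C\|\phi\|^{\frac n{n+2}}\|\phi\|_{L^1}^{\frac2{n+2}}$ and Lemma \ref{lem:q} give $\|q-w\|_{L^2}\le Cb^{\frac12+\frac1{n+2}}$. With Hardy's inequality,
\[
 \io w\eta y\le\|q-w\|_{L^2}\|y\|_{L^2}\le C(b+\E)^{1+\theta}.
\]
In the last term of \eqref{main} we may lower the exponent to $2+2\theta\le\frac52$. For $\phi\in H$, the inequalities of H\"older, Hardy and Sobolev give
\[
 \io w\Big|\frac\phi w\Big|^{2+2\theta}\le\Big\|\frac\phi w\Big\|_{L^2}^{1+2\theta}\|\phi\|_{L^{2(n+3)/(n+1)}}\le C\|\phi\|^{2+2\theta}.
\]
Altogether, $D'+2\Lambda D\le C(D+\E+b)^{1+\theta}$. We estimate $\E$ by \eqref{two} with $h=1$ and put $\Gamma=D^{1+\theta}$. Then, for a.e.\ large $t$,
\begin{equation}\label{odi}
 D'+2\Lambda D\le CJ,\qquad J(t)=\Gamma(t)+\Gamma(t-1)+b(t-1)^{1+\theta}.
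\end{equation}

{\bf Integration:} Fix $\eps>0$ with $\eps(1+e^{2\Lambda})\le\Lambda\theta$. We multiply \eqref{odi} by $(1+\theta)D^\theta$, which tends to zero. For some $t_1$ and a.e.\ $t\ge t_1$ this gives
\[
 \big(e^{2\Lambda t}\Gamma\big)'+2\Lambda\theta\,e^{2\Lambda t}\Gamma\le\eps e^{2\Lambda t}J .
\]
After integration, the terms with $\Gamma$ on the right can be absorbed, and
\[
 \Lambda\theta\int_{t_1}^te^{2\Lambda r}\Gamma(r)\,dr\le C+C\int_1^te^{2\Lambda r}b(r)^{1+\theta}dr=Ce^{2\Lambda t}R(t)^2 .
\]
Hence also $\int_{t_1}^te^{2\Lambda r}J(r)\,dr\le Ce^{2\Lambda t}R(t)^2$. Integrating \eqref{odi} now yields $D\le CR^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
\begin{proof}[Proof of Theorem \ref{thm2}]
(i) Taking $\omega$ constant on an initial interval, we may assume that its monotonicity properties hold on $[1,\infty)$. Then $\omega$ is locally Lipschitz, and $\omega(t)\le e^{\Lambda h}\omega(t+h)$ for $h>0$. So Lemma \ref{lem:low} gives the ``only if'' part.

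Conversely, let $b\le C\omega^2$. The function $N(t)=e^{2\Lambda t}\omega(t)^2$ is nondecreasing and satisfies
\[
 2\Lambda N\omega^{2\theta}=N'\omega^{2\theta}-\frac1\theta N\,(\omega^{2\theta})' .
\]
Hence $\int_1^tN\omega^{2\theta}\le CN(t)$, and so $R\le C\omega$. Lemma \ref{lem:X} with $h=1$ finishes the proof.

(ii) Fix $\gamma'\in(\gamma,\Lambda)$. The hypothesis and the monotonicity of $b$ give $b(r)\le Ce^{2\gamma'(t-r)}b(t)$ for $1\le r\le t$. Since $b\to0$,
\[
 \frac{R(t)^2}{b(t)}\le Ce^{-2(\Lambda-\gamma')t}+C\int_1^te^{-2(\Lambda-\gamma')(t-r)}b(r)^\theta\,dr\to0 .
\]
By Lemma \ref{lem:X}, all limit points of $\|u(t)-w\|/\sqrt{b(t)}$ lie in $[e^{-\gamma h},e^{\gamma h}]$. We let $h\to0$.
\end{proof}

\section{Relative error and examples. Proofs of Theorem \ref{thm3} and Corollary \ref{cor}}\label{sec:rel}
\subsection{Proof of Theorem \ref{thm3}}
\begin{proof}[Proof of Theorem \ref{thm3}]
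We use that $|Gg|\le C\Phi$ if $g\in L^r(\Om)$ with $r>n$, since then $Gg\in C^1(\Ombar)$ vanishes on $\pO$. Below, $\chi$ denotes an arbitrary nonnegative function in $C_0^\infty(\Om)$.

{\bf (a) implies (b):} We have $Gf^+\le C\Phi$. Taking $\phi=G\chi$ in \eqref{PVI} gives $P(\tau)\ge\tau\Phi-Gf^+\ge(\tau-C)\Phi$. So $\Phi\in\K_\tau$ and $\beta(\tau)=0$ for large $\tau$.

{\bf (b) implies (c):} For large $\tau$ we have $p(\tau)=\Phi$. By Lemma \ref{lem:sand}, for large $s$,
\[
 3V(s)\ge W(s)-W(e^{-3}s)\ge P(\ln s)-P(\ln s-3)-2\Phi=\Phi .
\]

{\bf (c) implies (a):} If $v(s)\ge c\Phi$, equality holds in \eqref{EL} for $\phi=G\chi$. As $\ip W{G\chi}=\io W\chi\ge0$, we get $\io\phi\ln u_0\ge\io\phi\ln(c\Phi)$. Since $\chi$ is arbitrary,
\[
 G(\ln^-u_0)\le G\big(\ln^+u_0+\ln^-(c\Phi)\big)\le C\Phi .
\]

{\bf Equivalence with (d):} Clearly (d) implies (c). Assume (a)--(c). By Lemma \ref{lem:mon}, $u\le Cw$ for $t\ge1$ and $u\ge cw$ for $t\ge t_0$. Moreover $\Phi\in\D(u_0)$, so \eqref{Z} holds, and Theorem \ref{thm2} gives $\E(t)\le Ce^{-2\Lambda t}$. By \eqref{pyth}, $\zeta=u-w$ is a strong solution of
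\[
 \zeta_t=u\Delta\zeta+\E u\qquad\mbox{in }\Om\times(t_0,\infty).
\]
On compact subsets of $\Om$ this equation is parabolic uniformly in $t$. For compact $K\subset\Om$ and $t\ge t_0+1$, the local maximum principle \cite[Ch.~VII]{Lie} gives
\[
 \sup_K|\zeta(t)|\le C_K\big(\|\zeta\|_{L^2(\Om\times(t-1,t))}+\E(t-1)\big)\le C_K'e^{-\Lambda t}.
\]
Near the boundary we use the barrier $\bar\zeta=Ae^{-\Lambda t}(\Phi-\Phi^{3/2})$. For small $\delta$, in $\{\Phi<\delta\}$ we have $\Phi-\Phi^{3/2}\ge\Phi/2$ and
\[
 -\Delta(\Phi-\Phi^{3/2})=1-\tfrac32\Phi^{1/2}+\tfrac34\Phi^{-1/2}|\na\Phi|^2\ge c\,\Phi^{-1/2}.
\]
Hence, after decreasing $\delta$ and taking $A$ large,
\[
 \bar\zeta_t-u\Delta\bar\zeta\ge Ae^{-\Lambda t}\big(c\,\Phi^{1/2}-\Lambda\Phi\big)\ge Ae^{-\Lambda t}\Phi\ge\E u .
\]
For large $A$, also $|\zeta|\le\bar\zeta$ on the parabolic boundary of $\{\Phi<\delta\}\times(t_0+1,\infty)$. We apply the maximum principle in $\{\eps<\Phi<\delta\}$ and let $\eps\to0$, using $|\zeta|\le C\Phi$. This gives $|\zeta|\le\bar\zeta$ in $\{\Phi<\delta\}$, and (d) follows.

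{\bf Optimality:} By Hardy's inequality, $H$ embeds compactly into $L^2(\Om,dx/w)$. So \eqref{Lambda} has a minimizer $\psi$, and $-\Delta\psi=\Lambda\psi/w$. Alternating the $L^r$ Hardy inequality with $W^{2,r}$ estimates shows that $\psi\in C^1(\Ombar)$. Hence $|\psi|\le Cw$.

Let $u_0=w+\eps\psi$ with small $\eps>0$; this satisfies \eqref{H} and (a). Put $y=1-u/w$ and $z=-\ln(1-y)$. Comparison with the flows of Lemma \ref{lem:mon} (iv) gives $|y|\le C\eps$ for all $t$. Here and below $C$ is independent of $\eps$. By Lemma \ref{lem:EL} and \eqref{deriv},
\[
 \frac d{dt}\io\phi z=\ip u\phi-\|u\|^2\io\phi\qquad\mbox{if }\phi\in H,\ |\phi|\le Cw .
\]
The function $N=\io wz=\io w(z-y)$ lies between $\frac13\io wy^2$ and $\frac23\io wy^2$. The choice $\phi=w$ and \eqref{Lambda} give $N'=-\E\le-\frac32\Lambda N$. Thus $\io wy^2\le C\eps^2e^{-3\Lambda t/2}$. The choice $\phi=\psi$ shows that $a=\io\psi z$ satisfies $a'=-\Lambda\io\psi y$, so $|a'+\Lambda a|\le C\io wy^2$. Therefore, uniformly in $t$,
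\[
 e^{\Lambda t}a(t)=a(0)+O(\eps^2)=-\eps+O(\eps^2).
\]
Since $|a|\le C\|u-w\|$, the claim follows for small $\eps$.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}
The obstacle problem has a family of explicit solutions.

\begin{lemma}\label{lem:model}
Let $k\in C^1((0,\infty))$ with $k'<0$ and $k(0+)=\infty$, and let $f_k=k(\Phi)-k'(\Phi)|\na\Phi|^2$. For $f=f_k$,
\[
 \beta(\tau)=(|\Om|+o(1))\,k^{-1}(\tau)\qquad\mbox{as }\tau\to\infty .
\]
\end{lemma}
\begin{proof}
For large $\tau$ let $\delta=k^{-1}(\tau)$ and $S=\int_0^\Phi(\tau-k(r))^+dr\in C^{1,1}(\Ombar)$. On $\{\Phi>\delta\}=\{S>0\}$ we have $-\Delta S=\tau-f_k$. Almost everywhere else, $-\Delta S=0\ge\tau-f_k$. So $S$ satisfies \eqref{PVI} and equals $P(\tau)$. Hence $p(\tau)=(\Phi-\delta)^+$ and $\beta(\tau)=\io\min\{\Phi,\delta\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In each case $\ln u_0$ is locally integrable, so \eqref{Z} holds.

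(i) The function $-\Delta(A\Phi-\Phi^{2-\alpha})=A-(2-\alpha)\Phi^{1-\alpha}+(2-\alpha)(1-\alpha)\Phi^{-\alpha}|\na\Phi|^2$ is at least $c\,d^{-\alpha}$ for large $A$. Hence $G(d^{-\alpha})\le C\Phi$, and (a) holds.

(ii) Here $f=f_k$ with $k(r)=B-\kappa\ln r$ for some $B\in\R$. By Lemma \ref{lem:model} and \eqref{bbeta}, $b(t)e^{\sigma(t)/\kappa}$ has a finite positive limit. Since $(\sigma(t)-\mu t)'=b\ge0$, it follows that $b$ is integrable at infinity, and then that $\sigma(t)-\mu t$ converges. So $b(t)e^{2\gamma t}$ has a finite positive limit, and Theorem \ref{thm2} (ii) applies.

(iii) For $k(r)=Ar^{1-\alpha}+B$ we have $f_k=A\Phi^{-\alpha}(\Phi+(\alpha-1)|\na\Phi|^2)+B$. So $f$ lies between two functions of this form with $A>0$. By Lemmas \ref{lem:P} and \ref{lem:model}, $\beta(\tau)$ is comparable to $\tau^{-1/(\alpha-1)}$. As $\sigma(t)/t\to\mu$, $b(t)$ is comparable to $t^{-1/(\alpha-1)}$. The upper bound now follows from Theorem \ref{thm2} (i), and the lower bound from Lemma \ref{lem:low}.

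(iv) Choose a smooth bijection $\delta\colon\R\to(0,\infty)$ with $\delta'<0$ and $\delta(2\mu t)\ge\omega(t)$ for large $t$, and let $k=\delta^{-1}$. A series of bump functions with sufficiently small coefficients gives, after normalization, a function $u_0\in C^\infty(\Ombar)$ of unit mass with $0<u_0\le C\Phi e^{-f_k}$ in $\Om$. It satisfies \eqref{H}, and $f\ge f_k-\ln C$. Thus $\beta(\tau)\ge c\,\delta(\tau+\ln C)$ for large $\tau$. By Lemma \ref{lem:low}, $\E(t)\ge c\,\delta(2\mu t)\ge\omega(t)^2$ for large $t$.
\end{proof}

\end{document}
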